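\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\up}{{\mathbb R^{n+1}_+}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\cs}{\mathcal S}
\newcommand{\cm}{\mathcal M}
\newcommand{\fai}{\varphi}
\newcommand{\uc}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Hmol}{H^{q,s,\uc}_{\fai,\mathrm{mol}}(\rn)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Lusin Area Function and Molecular
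Characterizations of Musielak-Orlicz Hardy Spaces\footnotetext{2020 {\it Mathematics
Subject Classification}. Primary: 42B25; Secondary: 42B30, 46E30.
\endgraf {\it Key words and phrases}. Growth function, Hardy space, molecule,
Lusin area function, grand maximal function, Calder\'on reproducing formula.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13.5cm}
{\small {\bf Abstract}\quad
Let $\fai$ be a growth function on $\rn\times[0,\infty)$. Hou, Yang and Yang
proved that the grand maximal function, the Lusin area function and molecules
define the same Musielak-Orlicz Hardy space $H_\fai(\rn)$. We give a short,
self-contained proof in which one decomposition and one molecular estimate serve
for both operators. It needs no prior atomic theory of Hardy spaces or tent
spaces, and no splitting of molecules into atoms. It covers all the original
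parameters and a wider range of the integrability exponent of the molecules.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Since the work of Fefferman and Stein \cite{fs72}, it has been known that the Hardy
space $H^p(\rn)$, $p\in(0,1]$, can be described either by maximal functions or by
square functions. Coifman \cite{c74} and Latter \cite{l78} added a description by
atoms, and Taibleson and Weiss \cite{tw80} one by molecules.

Ky \cite{k} brought weighted Hardy spaces and Orlicz-Hardy spaces into one scale.
His space $H_\fai(\rn)$ consists of the distributions $f$ whose grand maximal
function $f^*$ satisfies $\int_\rn\fai(x,f^*(x))\,dx<\infty$, and he obtained its
atomic decomposition from a Calder\'on-Zygmund decomposition of distributions.
The main theorem of Hou, Yang and Yang \cite[Theorem 4.13]{hyy} characterizes
$H_\fai(\rn)$ by molecules and by the Lusin area function $S(f)$. Its proof has four
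substantial parts: Ky's theorem; an atomic theory of Musielak-Orlicz tent spaces,
which uses the duality theory of \cite{cms85}; an estimate for the area function of
a molecule over two families of annuli; and a decomposition of molecules into atoms
by polynomial projections. To our knowledge, later treatments, such as the monograph
\cite{ylk} and the general theory in \cite{shyy}, also pass through two separate
atomic decompositions, one for the maximal Hardy space and one for a tent space.

The aim of this paper is to prove the theorem directly, by treating $f^*$ and $S(f)$
together. The application to Carleson measures in \cite[Section 5]{hyy} is not
revisited.

The paper proceeds as follows. Section \ref{s2} fixes the parameters and proves
the four properties of growth functions that we use.

In Section \ref{s3}, we attach to an arbitrary nonnegative $G\in L^\fai(\rn)$ a family
of disjoint subsets of the upper half-space, called tiles (see Lemma \ref{tiles}).

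In Section \ref{s4}, one application of Taylor's formula shows that both $b^*$ and
$S(b)$ satisfy a molecular size condition when $b$ is a molecule (see Proposition
\ref{synth}). We then cut the Calder\'on reproducing formula along the tiles of
$G=f^*$ or $G=S(f)$ and find that, in either case, the pieces are molecules (see
Proposition \ref{decomp}). These two facts give the result, Theorem \ref{main}.
The hypothesis $q>q(\fai)[r(\fai)]'$ of \cite{hyy} relaxes to $q>[r(\fai)]'$,
because molecules never have to be converted into weighted atoms. Conditions
of the latter kind are familiar from Hardy spaces associated with operators; see
\cite{bckyy}.

Let us indicate the origin of the ideas. The tiles are those of Coifman, Meyer and
Stein \cite{cms85}, also used in \cite{hyy}, and the duality estimate for $G=S(f)$ is
the argument of \cite{cf80,cms85}. Obtaining atoms from a maximal function by
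telescoping the reproducing formula is due to Calder\'on \cite{c77}; see also
Wilson \cite{w85}. His method was developed by Dekel, Kerkyacharian, Kyriazis and
Petrushev \cite{dkkp} and by Song and Yan \cite{sy16,sy18}, and was carried over to
Musielak-Orlicz Hardy spaces associated with operators by Yang and Yang \cite{yy16}.
These are the closest precedents for our treatment of $G=f^*$. In
\cite{dkkp,sy16,sy18}, conical or oblique regions are used to produce bounded atoms,
and the closing remark of \cite{dkkp} notes, without details, that $L^q$ atoms
allow a shorter proof. We keep the tiles that suit the area function and accept a
logarithmic singularity, which is harmless in $L^q$.

The contribution here is thus the reduction of the whole theorem to two propositions,
each valid for both operators. Together with a weak compactness argument, the first
also settles the convergence in the second, so that no dense subspace or completion
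is needed. No result on Hardy spaces or tent spaces is quoted. From harmonic analysis
we take only the basic theory of Muckenhoupt weights, the Whitney decomposition and
the unweighted $L^p(\rn)$ boundedness of $S$ for $p\in(1,\infty)$, each stated where it
is used.

We end with some notation. We write $X\ls Y$ if $X\le CY$, where $C$ depends only
on $n$, $\fai$ and the fixed parameters and kernels, and $X\sim Y$ if $X\ls Y\ls X$.
Further dependence is displayed, as in $C(\eta)$. Balls are open, and $uB$ is the
concentric dilate of $B$ by the factor $u$. We put $U_0(B):=B$ and
$U_j(B):=2^jB\setminus2^{j-1}B$ for $j\in\nn:=\{1,2,\ldots\}$. Also,
$\zz_+:=\nn\cup\{0\}$, $\up:=\rn\times(0,\infty)$,
$\Gamma(x):=\{(y,t)\in\up:|x-y|<t\}$, $\psi_t:=t^{-n}\psi(\cdot/t)$ and $1/q+1/q'=1$.
The uncentered Hardy-Littlewood maximal operator over balls is denoted by $\cm$.

\section{Growth functions}\label{s2}

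We recall the setting of \cite{k,hyy}. For a measurable set $E$, write
$\fai(E,t):=\int_E\fai(x,t)\,dx$.

\begin{definition}\label{growth}
A function $\fai:\rn\times[0,\infty)\to[0,\infty)$ is a \emph{growth function} if it
has the following properties.

(i) Each $\fai(\cdot,t)$ is measurable. Each $\fai(x,\cdot)$ is nondecreasing,
vanishes exactly at $0$ and tends to $\infty$ at $\infty$.

(ii) It is of \emph{uniformly lower type} $p$ for some $p\in(0,1]$ and of
\emph{uniformly upper type} $1$, that is, for all $x$ and $t$,
$$\fai(x,ut)\ls u^p\fai(x,t)\quad(0\le u\le1),\qquad
\fai(x,ut)\ls u\,\fai(x,t)\quad(u\ge1).$$

(iii) For some $a\in(1,\infty)$, the weights $\fai(\cdot,t)$ are uniformly in the
Muckenhoupt class $A_a$:
$$\sup_{t>0}\sup_{B}\frac{\fai(B,t)}{|B|^a}
\left\{\int_B[\fai(x,t)]^{-1/(a-1)}\,dx\right\}^{a-1}<\infty.$$
\end{definition}

Let $i(\fai)$ be the supremum of the exponents $p$ in (ii), $q(\fai)$ the infimum of
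the exponents $a$ in (iii), and $r(\fai)$ the supremum of those $r\in(1,\infty)$ for
which
\begin{equation}\label{rh}
\left\{\frac1{|B|}\int_B[\fai(x,t)]^r\,dx\right\}^{1/r}\le C(r)\frac{\fai(B,t)}{|B|}
\quad\text{for all balls $B$ and all $t>0$}.
\end{equation}
The reverse H\"older inequality for Muckenhoupt weights \cite[Chapter V]{st93} says
that $r(\fai)>1$. Throughout, $m:=\lfloor n[q(\fai)/i(\fai)-1]\rfloor$, and we fix
$s\in\zz_+$ and real numbers $\uc$, $q$ with
\begin{equation}\label{param}
s\ge m,\qquad \uc>\max\{n+s,\,nq(\fai)/i(\fai)\},\qquad q>[r(\fai)]'.
\end{equation}
Since $n+m\le nq(\fai)/i(\fai)<n+m+1$, we can also fix $p_0\in(0,i(\fai))$,
$q_0>q(\fai)$ and $\delta$ with
\begin{equation}\label{delta}
n+m<nq_0/p_0<\delta<\min\{\uc,\,n+m+1\}.
\end{equation}
Then Definition \ref{growth} holds with $p=p_0$ and $a=q_0$, and \eqref{rh} holds with
$r=q'$.

For a measurable function $g$, put
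$$\rho(g):=\int_\rn\fai(x,|g(x)|)\,dx,\qquad
\|g\|_{L^\fai(\rn)}:=\inf\{\lambda>0:\rho(g/\lambda)\le1\},$$
where $\fai(x,\infty):=\infty$, and let $L^\fai(\rn):=\{g:\rho(g)<\infty\}$. As usual,
the integrand is understood to be measurable; this can be arranged by passing to the
equivalent function $\int_0^t\fai(x,u)\,du/u$. By the upper type property,
constant factors in the second argument of $\fai$ can be absorbed into $\ls$.

The next lemma is standard (compare \cite[Lemma 4.1]{k} and \cite[Lemma 3.1]{hyy}).

\begin{lemma}\label{basic}
Let $B$ be a ball, $E$ a measurable set and $t\in(0,\infty)$.

{\rm(i)} $\rho(\sum_jg_j)\ls\sum_j\rho(g_j)$ for all nonnegative measurable $g_j$.

{\rm(ii)} $\fai(\{\cm\chi_E\ge\gamma\},t)\ls\gamma^{-q_0}\fai(E,t)$ for $\gamma>0$,
and $\fai(uB,t)\ls u^{nq_0}\fai(B,t)$ for $u\ge1$.

{\rm(iii)} If $\|g\|_{L^q(B)}\le t|B|^{1/q}$, then $\rho(g\chi_B)\ls\fai(B,t)$.

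{\rm(iv)} $\fai(\rn,t)=\infty$.
\end{lemma}

\begin{proof}
If $t_j\ge0$ and $\tau:=\sum_jt_j\in(0,\infty)$, the upper type property gives
$(t_j/\tau)\fai(x,\tau)\ls\fai(x,t_j)$, and hence $\fai(x,\tau)\ls\sum_j\fai(x,t_j)$.
The case $\tau=\infty$ follows by taking partial sums. This proves (i).

Muckenhoupt's theorem \cite[Chapter V]{st93} states that $\cm$ is bounded on
$L^{q_0}(w)$ for $w\in A_{q_0}$, with a bound controlled by $n$, $q_0$ and the
$A_{q_0}$ constant of $w$. With Chebyshev's inequality, it gives the first part of
(ii). The second part follows because $\cm\chi_B\ge u^{-n}$ on $uB$.

By H\"older's inequality and \eqref{rh} with $r=q'$,
$$\int_B|g(x)|\fai(x,t)\,dx\ls|B|^{-1/q}\|g\|_{L^q(B)}\,\fai(B,t).$$
This yields (iii), since $\fai(x,|g(x)|)\ls(1+|g(x)|/t)\fai(x,t)$. Taking
$g=\chi_{B(0,1)}$ and $B=B(0,R)$, and letting $R\to\infty$, we obtain (iv).
\end{proof}

\section{Tiles in the upper half-space}\label{s3}

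In this section, $G:\rn\to[0,\infty]$ is any measurable function with
$\rho(G)<\infty$. For $k\in\zz$, let $O_k:=\{G>2^k\}$ and
$\Omega_k:=\{\cm\chi_{O_k}>1/2\}$. The sets $\Omega_k$ are open and decrease with $k$.
By Lemma \ref{basic}(ii) and the lower type property,
\begin{equation}\label{levels}
\sum_{k\in\zz}\fai(\Omega_k,2^k)\ls\sum_{k\in\zz}\fai(O_k,2^k)
\ls\int_\rn\fai(x,G(x))\sum_{k:\,2^k<G(x)}\left[\frac{2^k}{G(x)}\right]^{p_0}dx
\ls\rho(G).
\end{equation}
In particular, $\Omega_k\ne\rn$ by Lemma \ref{basic}(iv). Thus
$d_k(y):=\dist(y,\rn\setminus\Omega_k)$ is finite, $1$-Lipschitz in $y$ and
nonincreasing in $k$.

By the Whitney decomposition \cite[Chapter VI, Theorem 1]{st70}, $\Omega_k$ is a
countable union of cubes $Q$ with disjoint interiors and
$\diam Q\le\dist(Q,\rn\setminus\Omega_k)\le4\diam Q$. We make them disjoint by giving
each shared boundary point to the first cube containing it. List all the pairs $(k,Q)$
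as $\{(k_j,Q_j)\}_j$. Let $B_j$ be the ball concentric with $Q_j$ of radius
$6\diam Q_j$, and define the \emph{tiles of $G$} by
\begin{equation}\label{tile}
T_j:=\left\{(y,t)\in\up:\ y\in Q_j,\ d_{k_j+1}(y)<t\le d_{k_j}(y)\right\}.
\end{equation}

\begin{lemma}\label{tiles}
The tiles are pairwise disjoint and have the following properties.

{\rm(i)} $\sum_j\fai(B_j,2^{k_j})\ls\rho(G)$.

{\rm(ii)} If $(y,t)\in T_j$, then $B(y,t)\subset B_j$, and $G\le2^{k_j+1}$ on at least
half of $B(y,t)$ in measure.

{\rm(iii)} If $(y,t)\in\up$ lies in no tile, then $G$ vanishes at some point of $B(y,t)$.
\end{lemma}

\begin{proof}
Disjointness is clear from \eqref{tile}. Since $(12\sqrt n)^{-1}B_j\subset Q_j$,
Lemma \ref{basic}(ii) gives $\fai(B_j,2^{k_j})\ls\fai(Q_j,2^{k_j})$, and (i) follows
from \eqref{levels}.

If $d_k(y)<t$, then $B(y,t)$ contains a point at which $\cm\chi_{O_k}\le1/2$. Therefore
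\begin{equation}\label{half}
d_k(y)<t\quad\Longrightarrow\quad|B(y,t)\cap\{G\le2^k\}|\ge|B(y,t)|/2.
\end{equation}
This and the bound $d_{k_j}\le5\diam Q_j$ on $Q_j$ prove (ii).

Finally, fix $(y,t)\in\up$. By \eqref{levels}, $\fai(\Omega_k,1)\to0$ as $k\to\infty$.
Hence, for all large $k$, $B(y,t)\not\subset\Omega_k$, that is, $d_k(y)<t$. If
$t\le d_k(y)$ for some $k$, the largest such $k$ places $(y,t)$ in a tile. Otherwise
\eqref{half} applies to every $k$, and letting $k\to-\infty$ shows that $G=0$ on at
least half of $B(y,t)$. This proves (iii).
\end{proof}

\section{Lusin area function and molecular characterizations}\label{s4}

We first define the three spaces to be compared. Let $\cs_m(\rn)$ be the set of
Schwartz functions $\psi$ such that $|\partial^\beta\psi(x)|\le(1+|x|)^{-(m+2)(n+1)}$
for all $x\in\rn$ and $|\beta|\le m+1$. Fix a real radial $\phi\in\cs(\rn)$ with
\begin{equation}\label{phi}
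\int_\rn x^\beta\phi(x)\,dx=0\quad(|\beta|\le s),\qquad
\int_0^\infty|\widehat\phi(t\xi)|^2\,\frac{dt}t=1\quad(\xi\ne0).
\end{equation}

\begin{definition}
For $f\in\cs'(\rn)$ and $x\in\rn$, let
$$f^*(x):=\sup_{\psi\in\cs_m(\rn)}\sup_{(y,t)\in\Gamma(x)}|f*\psi_t(y)|,\qquad
S(f)(x):=\left\{\int_{\Gamma(x)}|f*\phi_t(y)|^2\,\frac{dy\,dt}{t^{n+1}}\right\}^{1/2}.$$
The spaces $H_\fai(\rn)$ and $H_{\fai,S}(\rn)$ are defined by the conditions
$\rho(f^*)<\infty$ and $\rho(S(f))<\infty$, with the quasi-norms
$\|f^*\|_{L^\fai(\rn)}$ and $\|S(f)\|_{L^\fai(\rn)}$, respectively. A distribution $f$
\emph{vanishes weakly at infinity} if $\lim_{t\to\infty}f*\psi_t=0$ in $\cs'(\rn)$ for
each $\psi\in\cs(\rn)$.
\end{definition}

Both operators are sublinear, commute with translations and dilations, and are bounded
on $L^p(\rn)$ for $p\in(1,\infty)$. For the first, the boundedness follows from
$f^*\ls\cm f$. For $S$, it is the classical Littlewood-Paley inequality (see
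\cite[Chapter I, \S6]{st93} or \cite[Theorem 7.8]{fs82}).

\begin{definition}\label{mol}
A function $b\in L^q(\rn)$ is a \emph{molecule of height $\mu>0$ on the ball $B$} if
$$\|b\|_{L^q(U_j(B))}\le\mu\,2^{-j\uc}|2^jB|^{1/q}\quad(j\in\zz_+),\qquad
\int_\rn x^\beta b(x)\,dx=0\quad(|\beta|\le s).$$
The space $\Hmol$ consists of all finite or countable sums
\begin{equation}\label{rep}
f=\sum_jb_j\ \text{ in }\cs'(\rn)\qquad\text{with}\qquad\sum_j\fai(B_j,\mu_j)<\infty,
\end{equation}
where $b_j$ is a molecule of height $\mu_j$ on a ball $B_j$. The quasi-norm of $f$ is
the infimum of all $\lambda>0$ such that $\sum_j\fai(B_j,\mu_j/\lambda)\le1$ for some
representation \eqref{rep}.
\end{definition}

The $(\fai,q,s,\uc)$-molecules $\alpha_j$ of \cite{hyy} are the molecules of height
$\|\chi_{B_j}\|_{L^\fai(\rn)}^{-1}$. So this is \cite[Definition 4.5]{hyy}, written in
terms of $b_j=\lambda_j\alpha_j$ and $\mu_j=|\lambda_j|/\|\chi_{B_j}\|_{L^\fai(\rn)}$.
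(There the factor $|\lambda_j|$ appears in the quasi-norm but, by a misprint, not in the
summability condition.)

\begin{proposition}\label{synth}
Let $A$ be either of the operators $f\mapsto f^*$ and $S$. If $b$ is a molecule of
height $\mu$ on $B$, then
\begin{equation}\label{size}
\|Ab\|_{L^q(U_j(B))}\ls\mu\,2^{-j\delta}|2^jB|^{1/q}\qquad(j\in\zz_+),
\end{equation}
and consequently $\rho(Ab)\ls\fai(B,\mu)$.
\end{proposition}

\begin{proof}
In proving \eqref{size}, we may assume that $B=B(0,1)$ and $\mu=1$. For $j\le1$, it
follows from $\|Ab\|_{L^q(\rn)}\ls\|b\|_{L^q(\rn)}\ls1$. Let $j\ge2$, $R:=2^{j-2}$ and
$g:=b\chi_{B(0,R)}$. Since $n/q<\delta<\uc$,
$$\|A(b-g)\|_{L^q(\rn)}\ls\|b-g\|_{L^q(\rn)}
\ls\sum_{l\ge j-1}2^{l(n/q-\delta)}\ls R^{n/q-\delta}.$$
It thus suffices to show that $Ag(x)\ls R^{-\delta}$ when $|x|\ge2R$.

By H\"older's inequality, $\|b\|_{L^1(U_l(B))}\ls2^{l(n-\delta)}$. As
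$n+m<\delta<n+m+1$, summing geometric series and using the cancellation of $b$, we
obtain, for $|\beta|\le m$,
\begin{equation}\label{moments}
\begin{gathered}
\left|\int_\rn z^\beta g(z)\,dz\right|=\left|\int_{|z|\ge R}z^\beta b(z)\,dz\right|
\ls R^{n+|\beta|-\delta},\\
\int_\rn|z|^{m+1}|g(z)|\,dz\ls R^{n+m+1-\delta}.
\end{gathered}
\end{equation}
Let $|x|\ge2R$, $(y,t)\in\Gamma(x)$ and $\psi\in\cs_m(\rn)$. If $|z|\le R$, then
$t+|y-z|\ge\max\{t,R\}$ and hence, for $|\beta|\le m+1$,
$$|\partial^\beta(\psi_t)(y-z)|\le\frac{t}{(t+|y-z|)^{n+|\beta|+1}}
\le R^{-n-|\beta|}\min\left\{\frac tR,\frac Rt\right\}.$$
Expand $z\mapsto\psi_t(y-z)$ about $z=0$ by Taylor's formula of degree $m$ and integrate
against $g$. By \eqref{moments}, each term and the remainder satisfy the same bound, so
$$|g*\psi_t(y)|\ls R^{-\delta}\min\{t/R,R/t\}.$$
Taking the supremum gives $g^*(x)\ls R^{-\delta}$. Since $\phi$ is a constant multiple
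of an element of $\cs_m(\rn)$, squaring and integrating over $\Gamma(x)$ gives
$S(g)(x)\ls R^{-\delta}$. This proves \eqref{size}.

Now let $B$ and $\mu$ be arbitrary. Apply Lemma \ref{basic}(iii) to
$\chi_{U_j(B)}Ab$ on $2^jB$, and then the lower type property, Lemma \ref{basic}(ii)
and \eqref{delta}, to get
\[
\rho(Ab)\ls\sum_{j\ge0}\fai(2^jB,2^{-j\delta}\mu)
\ls\sum_{j\ge0}2^{j(nq_0-\delta p_0)}\fai(B,\mu)\ls\fai(B,\mu).\qedhere
\]
\end{proof}

The converse direction is contained in the following statement.

\begin{proposition}\label{decomp}
Let $f\in\cs'(\rn)$ vanish weakly at infinity, and let $G$ be either $f^*$ or $S(f)$.
If $\rho(G)<\infty$, then $f$ has a representation \eqref{rep} with
$\sum_j\fai(B_j,\mu_j)\ls\rho(G)$.
\end{proposition}

Its proof requires the reproducing formula and two lemmas. Define $\Phi$ by
$$\widehat\Phi(\xi):=1-\int_0^1|\widehat\phi(t\xi)|^2\,\frac{dt}t.$$
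This function is smooth because $\widehat\phi(0)=0$. For $\xi\ne0$, it equals
$\int_1^\infty|\widehat\phi(t\xi)|^2\,dt/t$, so it decays rapidly together with all its
derivatives. Thus $\Phi\in\cs(\rn)$ and $\int_\rn\Phi=1$. Since $\widehat\phi$ is real,
taking Fourier transforms shows that $\int_u^v\phi_t*\phi_t\,dt/t=\Phi_u-\Phi_v$, the
integral converging in $\cs(\rn)$. Hence, for $f\in\cs'(\rn)$ and $x\in\rn$,
\begin{equation}\label{cald}
\int_u^vf*\phi_t*\phi_t(x)\,\frac{dt}t=f*\Phi_u(x)-f*\Phi_v(x)\qquad(0<u\le v<\infty).
\end{equation}

\begin{lemma}\label{piece}
Let $f\in\cs'(\rn)$. Assume either that $G=S(f)$, or that $G=f^*$ and
$\supp\phi\subset B(0,1/2)$. Let $\rho(G)<\infty$, and let $T_j$, $B_j$, $k_j$ be as
in Section \ref{s3}. For $N\in\nn$, put $T_{j,N}:=\{(y,t)\in T_j:1/N<t<N\}$ and
$$b_{j,N}(x):=\int_{T_{j,N}}f*\phi_t(y)\,\phi_t(x-y)\,\frac{dy\,dt}t.$$
Then $b_{j,N}$ is a molecule of height $C_02^{k_j}$ on $B_j$, where $C_0$ is independent
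of $f$, $j$ and $N$.
\end{lemma}

\begin{proof}
Write $b$, $T$, $k$, $Q$ and $B=B(x_B,r)$ for $b_{j,N}$, $T_{j,N}$, $k_j$, $Q_j$ and
$B_j$, and let $F(y,t):=f*\phi_t(y)$. The function $F$ is continuous and $T$ is
relatively compact in $\up$. So $b\in\cs(\rn)$, and its moments up to order $s$ vanish
by \eqref{phi} and Fubini's theorem. It remains to check the size condition. Note that
$y\in B$ and $t\le r$ for $(y,t)\in T$.

\smallskip
\emph{Case 1: $G=S(f)$.} Let $E:=\{x\in B:S(f)(x)\le2^{k+1}\}$. By Lemma
\ref{tiles}(ii), $t^n\ls|E\cap B(y,t)|$ for $(y,t)\in T$. For any measurable $H\ge0$,
Fubini's theorem and the Cauchy-Schwarz inequality therefore give
\begin{equation}\label{dual}
\int_T|F|H\,\frac{dy\,dt}t
\ls\int_E\int_{\Gamma(x)\cap T}|F|H\,\frac{dy\,dt}{t^{n+1}}\,dx
\ls2^k\int_B\left\{\int_{\Gamma(x)\cap T}H^2\,\frac{dy\,dt}{t^{n+1}}\right\}^{1/2}dx.
\end{equation}
First take $H(y,t)=|h*\phi_t(y)|$ with $\|h\|_{L^{q'}(\rn)}\le1$. Since $\phi$ is even
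and $S$ is bounded on $L^{q'}(\rn)$,
$$\left|\int_\rn b(x)h(x)\,dx\right|\ls2^k\int_BS(h)(x)\,dx\ls2^k|B|^{1/q}.$$
Thus $\|b\|_{L^q(\rn)}\ls2^k|B|^{1/q}$, which takes care of $U_0(B)$ and $U_1(B)$.
If $z\notin2B$ and $(y,t)\in T$, then $|\phi_t(z-y)|\ls t^{\uc-n}|z-x_B|^{-\uc}$. As
$\uc>n$, the choice $H(y,t)=t^{\uc-n}$ in \eqref{dual} gives
$|b(z)|\ls2^k(r/|z-x_B|)^{\uc}$, which takes care of the other annuli.

\smallskip
\emph{Case 2: $G=f^*$ and $\supp\phi\subset B(0,1/2)$.} By Lemma \ref{tiles}(ii), $b$
vanishes outside $B$ and, for $(y,t)\in T$, the ball $B(y,t)$ contains a point at which
$f^*\le2^{k+1}$. Hence
\begin{equation}\label{bounded}
|f*\phi_t(y)|+|f*(\phi*\phi)_t(y)|+|f*\Phi_t(y)|\ls2^k\qquad\text{for }(y,t)\in T.
\end{equation}
Fix $x\in B\setminus\partial Q$, and compare the two functions
$$I(t):=\int_\rn\chi_T(y,t)F(y,t)\phi_t(x-y)\,dy,\qquad
J(t):=\chi_T(x,t)\,f*\phi_t*\phi_t(x).$$
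We have $b(x)=\int_0^\infty I(t)\,dt/t$ and, by \eqref{bounded}, $|I(t)|+|J(t)|\ls2^k$.
The set $\{t:(x,t)\in T\}$ is empty or an interval with endpoints in $[1/N,N]$. By
\eqref{bounded} and continuity, $|f*\Phi_t(x)|\ls2^k$ at these endpoints. So
\eqref{cald} yields $|\int_0^\infty J(t)\,dt/t|\ls2^k$.

Moreover, $I(t)=J(t)$ unless $\chi_T(\cdot,t)$ takes both values $0$ and $1$ on
$B(x,t/2)$. In that event $t\le r$ and, by \eqref{tile}, this ball either meets
$\partial Q$ or contains points $y,y'$ with $d_l(y')<t\le d_l(y)$ for some
$l\in\{k,k+1\}$. Since $d_l$ is $1$-Lipschitz, it follows that
$$\dist(x,\partial Q)<t\le r\qquad\text{or}\qquad
\tfrac23d_l(x)<t<2d_l(x)\ \text{ for some }l\in\{k,k+1\}.$$
Integrating $|I-J|\ls2^k$ over these three intervals with respect to $dt/t$, we
conclude that
$$|b(x)|\ls2^k\left[1+\log^+\frac r{\dist(x,\partial Q)}\right].$$
As $\partial Q$ lies in $2n$ hyperplanes and $\int_0^1|\log u|^q\,du<\infty$, this gives
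$\|b\|_{L^q(B)}\ls2^k|B|^{1/q}$, as required.
\end{proof}

The second lemma handles all questions of convergence. Its part (ii) also appears in
\cite[Lemma 4.14]{hyy}.

\begin{lemma}\label{conv}
Let $g\in H_\fai(\rn)$. Then

{\rm(i)} $\min\{1,|\langle g,\eta\rangle|\}\le C(\eta)\rho(g^*)$ for every
$\eta\in\cs(\rn)$;

{\rm(ii)} $g$ vanishes weakly at infinity.
\end{lemma}

\begin{proof}
Let $\widetilde\eta(x):=\eta(-x)$. For $x\in B(0,1)$, we have
$|\langle g,\eta\rangle|=|g*\widetilde\eta(0)|\le C(\eta)g^*(x)$. Also,
$\min\{1,u\}\fai(x,1)\ls\fai(x,u)$ for $u\ge0$, by monotonicity and the upper type
property. Taking $u=|\langle g,\eta\rangle|$ and integrating over $B(0,1)$ proves (i).

For $\psi\in\cs(\rn)$, the family $\{\psi*\widetilde\eta_{1/t}\}_{t\ge1}$ is bounded in
$\cs(\rn)$. Hence, for $t\ge1$,
$$|\langle g*\psi_t,\eta\rangle|=|g*(\psi*\widetilde\eta_{1/t})_t(0)|
\le C(\psi,\eta)\inf_{B(0,t)}g^*.$$
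As $t\to\infty$, the infimum decreases to $\inf_\rn g^*$, which is $0$ by Lemma
\ref{basic}(iv). This proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{decomp}]
When $G=f^*$, the statement does not involve $\phi$, so we are free to choose $\phi$
supported in $B(0,1/2)$. Indeed, if $\theta\in C_c^\infty(B(0,1/2))$ is real, radial and
nonzero, then a suitable multiple of $\Delta^{s+1}\theta$ satisfies \eqref{phi}. Thus
Lemma \ref{piece} applies in both cases. Put $\mu_j:=C_02^{k_j}$. By Lemma
\ref{tiles}(i), $\sum_j\fai(B_j,\mu_j)\ls\rho(G)$.

The function $F(y,t):=f*\phi_t(y)$ vanishes outside $\bigcup_jT_j$. Indeed, by Lemma
\ref{tiles}(iii), such a point lies in a cone $\Gamma(x)$ with $G(x)=0$, and the
continuous function $F$ vanishes on this open cone. Let $\eta\in\cs(\rn)$. Uniformly for
$t\in[1/N,N]$, the function $F(\cdot,t)$ has polynomial growth and $|\phi_t|*|\eta|$
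decays rapidly. So \eqref{cald}, Fubini's theorem and the disjointness of the tiles give
\begin{equation}\label{trunc}
\langle f*\Phi_{1/N}-f*\Phi_N,\eta\rangle=\sum_j\langle b_{j,N},\eta\rangle.
\end{equation}
As $N\to\infty$, the left-hand side tends to $\langle f,\eta\rangle$, because
$\int_\rn\Phi=1$ and $f$ vanishes weakly at infinity.

For each $j$, the sequence $\{b_{j,N}\}_N$ is bounded in $L^q(\rn)$. By a diagonal
argument, there is a subsequence along which $b_{j,N}$ converges weakly in $L^q(\rn)$
to some $b_j$, for every $j$. The size condition passes to weak limits. So do the
vanishing moments, since the size condition and $\uc>n+s$ imply that
$\int_{|x|>R}|x|^s|b_{j,N}(x)|\,dx\to0$ as $R\to\infty$, uniformly in $N$. Hence $b_j$
is a molecule of height $\mu_j$ on $B_j$.

Finally, Lemma \ref{conv}(i) and Proposition \ref{synth} give
$$\min\{1,|\langle b_{j,N},\eta\rangle|\}\le C(\eta)\fai(B_j,\mu_j).$$
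The right-hand side is summable in $j$ and independent of $N$. For all but finitely many
$j$, it is less than $1$, and then it bounds $|\langle b_{j,N},\eta\rangle|$ itself.
Dominated convergence in \eqref{trunc}, along the subsequence, yields
$\langle f,\eta\rangle=\sum_j\langle b_j,\eta\rangle$, which is \eqref{rep}.
\end{proof}

We can now prove the theorem of Hou, Yang and Yang. Since $q(\fai)\ge1$, the range of
$q$ below contains theirs.

\begin{theorem}\label{main}
Let $\fai$ be a growth function, $s\ge\lfloor n[q(\fai)/i(\fai)-1]\rfloor$ an integer,
$\uc\in(\max\{n+s,nq(\fai)/i(\fai)\},\infty)$ and $q\in([r(\fai)]',\infty)$. Let
$\phi\in\cs(\rn)$ be any real radial function satisfying \eqref{phi}. For
$f\in\cs'(\rn)$, the following conditions are equivalent:

{\rm(i)} $f\in H_\fai(\rn)$;

{\rm(ii)} $f\in\Hmol$;

{\rm(iii)} $f\in H_{\fai,S}(\rn)$ and $f$ vanishes weakly at infinity.

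\noindent When they hold,
$\|f\|_{H_\fai(\rn)}\sim\|f\|_{\Hmol}\sim\|f\|_{H_{\fai,S}(\rn)}$, with constants
independent of $f$.
\end{theorem}

\begin{proof}
\textbf{Step I}. (ii) implies (i) and (iii). Let $f$ be as in \eqref{rep}. Then
$f*\psi_t=\sum_jb_j*\psi_t$ pointwise for every $\psi\in\cs(\rn)$. Hence
$f^*\le\sum_jb_j^*$ and, by Minkowski's inequality, $S(f)\le\sum_jS(b_j)$. From Lemma
\ref{basic}(i) and Proposition \ref{synth}, we obtain
$$\rho(f^*)+\rho(S(f))\ls\sum_j\fai(B_j,\mu_j)<\infty.$$
By Lemma \ref{conv}(ii), $f$ vanishes weakly at infinity.

\textbf{Step II}. Each of (i) and (iii) implies (ii). In both cases $f$ vanishes weakly
at infinity, by Lemma \ref{conv}(ii) or by assumption. Apply Proposition \ref{decomp}
with $G=f^*$ or $G=S(f)$, respectively.

\textbf{Step III}. The quasi-norms. Applied to $f/\lambda$, Steps I and II show that,
uniformly in $\lambda>0$,
$$\rho(f^*/\lambda)\sim\inf\sum_j\fai(B_j,\mu_j/\lambda)\sim\rho(S(f)/\lambda),$$
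where the infimum runs over the representations \eqref{rep} of $f$. If one of these three
quantities is at most $1$ at $\lambda$, then, by the lower type property, all three are
less than $1$ at $C\lambda$, for a fixed constant $C$. The three quasi-norms are
therefore equivalent.
\end{proof}

\begin{remark}
Applying Step I to the tails of \eqref{rep} shows that the series also converges in
$H_\fai(\rn)$ and in $H_{\fai,S}(\rn)$. When $G=f^*$, each $b_j$ constructed above
vanishes outside $B_j$. Thus a decomposition of $H_\fai(\rn)$ into $L^q$ atoms, with
$q<\infty$, is a by-product of the proof.
\end{remark}

\end{document}
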